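# Inertial Manifolds on Domains Squeezed onto a Line: the Sharp Regularity Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R\times\mathbb R^N$ be a bounded Lipschitz domain and put $\Omega_\epsilon=\{(x,\epsilon y)\mid(x,y)\in\Omega\}$. We consider the Neumann problem for $u_t=\Delta u+f(u)$ on $\Omega_\epsilon$, where $f$ is dissipative and of class $C^1$. For a class of planar domains with finitely many branches, Prizzi and Rybakowski constructed inertial manifolds of fixed dimension which converge in the $C^1$-sense as $\epsilon\to0$. We prove that such manifolds exist for every Lipschitz domain if $N\le2$, and for every domain of Hölder class $N/2$ if $N\ge3$. The exponent $N/2$ is optimal. For each $N\ge3$ we construct a domain belonging to all lower Hölder classes, and a nonlinearity $f$, for which the limit attractor lies in no finite-dimensional $C^1$-manifold or Lipschitz graph.

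## 1. Introduction

Let $\Omega\subset\mathbb R\times\mathbb R^N$, $N\ge1$, be a bounded Lipschitz domain, with points $z=(x,y)$. Let $f\in C^1(\mathbb R)$ be *dissipative*, that is, $\limsup_{|s|\to\infty}f(s)/s<0$. In the variables of $\Omega$, the Neumann problem for $u_t=\Delta u+f(u)$ on $\Omega_\epsilon$ reads
$$\dot u+A_\epsilon u=f(u).\tag{$E_\epsilon$}$$
Here $A_\epsilon$ is generated by the form
$$a_\epsilon(u,u)=\int_\Omega\bigl(u_x^2+\epsilon^{-2}|\nabla_yu|^2\bigr)\,dz,\qquad u\in H^1(\Omega).$$
We write $\|\cdot\|$ for the $L^2$-norm and set $\|u\|_\epsilon^2=a_\epsilon(u,u)+\|u\|^2$.

Hale and Raugel [10] found the limit of $(E_\epsilon)$ for the region under a positive graph, and obtained convergent inertial manifolds. The limit for general $\Omega$ is due to Prizzi and Rybakowski [16]. Let
$$H^1_s=\{u\in H^1(\Omega)\mid\nabla_yu=0\},$$
and let $L^2_s$ be its closure in $L^2(\Omega)$. The limit equation is $(E_0)$, where $A_0$ is generated in $L^2_s$ by the form $a_0(u,u)=\int_\Omega u_x^2$ on $H^1_s$. Denote by $\lambda_{\epsilon,j}$ the repeated eigenvalues of $A_\epsilon$, and by $w_{\epsilon,j}$ corresponding orthonormal eigenfunctions.

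**Theorem A** ([16, Theorem 3.3]). *For each $j$, $\lambda_{\epsilon,j}\to\lambda_{0,j}$ as $\epsilon\to0$. Every sequence $\epsilon_n\to0$ has a subsequence along which $\|w_{\epsilon_n,j}-w_{0,j}\|_{\epsilon_n}\to0$ for all $j$, for a suitable eigenbasis of $A_0$.*

Our starting point is their subsequent result.

**Theorem B** ([17, Theorem 5.2 and Section 6]). *Let $f'$ have polynomial growth, subcritical if $N\ge2$, and assume*
$$\limsup_{\nu\to\infty}\frac{\lambda_{0,\nu+1}-\lambda_{0,\nu}}{\lambda_{0,\nu}^{1/2}}>0.\tag{1.1}$$
*Then, for small $\epsilon\ge0$, the attractor of $(E_\epsilon)$ lies in a positively invariant $C^1$-manifold of fixed finite dimension. The manifolds and their reduced equations converge in the $C^1$-sense as $\epsilon\to0$.*

In [17], condition (1.1) is verified for *nicely decomposed* planar domains satisfying a further condition (C). Such a domain consists of finitely many branches, and the width of each branch is comparable to a constant or to a concave function with integrable reciprocal. An extension to $N\ge2$ under similar hypotheses is indicated there. Theorem B is applied to thin domains near spheres in [18]. Arrieta and Santamaría [1] obtained convergence rates for thin domains with a Sturm–Liouville limit.

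Does the conclusion of Theorem B hold for every domain squeezed onto a line? We determine exactly how much boundary regularity is needed. Write $\mathcal C^r=C^{k,\alpha}$, where $r=k+\alpha$, $k$ is an integer and $0<\alpha\le1$. In particular, $\mathcal C^1$ means Lipschitz. Our main result is the following equivalence.

> *Let $N\ge1$ and $r\ge1$. The conclusion of Theorem B holds for all bounded domains of class $\mathcal C^r$ in $\mathbb R\times\mathbb R^N$ and all dissipative $f\in C^1(\mathbb R)$ if and only if $r\ge N/2$.*

Thus in $\mathbb R^2$ and $\mathbb R^3$ no hypothesis on the Lipschitz domain is needed. The growth condition can be dropped as well, provided one works with bounded solutions.

The equivalence follows from three theorems. Theorem 3.3 shows that (1.1) holds for every planar Lipschitz domain, and that
$$\limsup_{\nu\to\infty}(\lambda_{0,\nu+1}-\lambda_{0,\nu})=\infty\tag{1.2}$$
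whenever $r\ge N/2$. The proof counts the components of the vertical sections which reach a given distance from the boundary. It uses polynomial approximation on cubes, a method of Yomdin [21] (see also [5]). The endpoint $r=N/2$ requires a density point argument of the kind used in sharp forms of Sard's theorem [2].

Theorem 4.1 shows that (1.2) can replace (1.1). This part combines the $L^\infty$ cut-off of [10] with the fixed point scheme of [17].

Theorem 6.1 is the counterexample for $r<N/2$. Mallet-Paret, Sell and Shao [15] gave reaction-diffusion equations without normally hyperbolic inertial manifolds. Eden, Kalantarov and Zelik [8] excluded Lipschitz inertial manifolds for abstract equations by driving a trajectory through ever higher modes. Kostianko and Zelik [14] did the same for reaction-diffusion-advection systems. We follow that strategy, but have only one function $f(u)$ of one variable at our disposal. We therefore attach many thin twigs to the domain at three places where an equilibrium passes through zeros of $f$. The slopes of $f$ near these zeros act as three controls. To pass from one mode to the next, we use the change of sign of an eigenvector around a conical crossing, discovered by Herzberg and Longuet-Higgins [12].

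## 2. Preliminaries

Put $X_\epsilon=(H^1(\Omega),\|\cdot\|_\epsilon)$ for $0<\epsilon\le1$, and $X_0=H^1_s$. When $\epsilon=0$, all function spaces are understood to be intersected with $L^2_s$.

On a box contained in $\Omega$, an element of $H^1_s$ is an $H^1$-function of $x$ alone. Hence it is continuous in $\Omega$ and constant on each component of each section $\Omega_x=\Omega\cap(\{x\}\times\mathbb R^N)$. Composition with a Lipschitz function preserves $H^1_s$ and $L^2_s$.

The forms $a_\epsilon$, $0\le\epsilon\le1$, are Dirichlet forms which dominate $\int_\Omega|\nabla u|^2$. Their semigroups are therefore positive, and Nash's inequality gives (see [7, Section 2.4])
$$\|e^{-tA_\epsilon}u\|_\infty\le Ct^{-(N+1)/(2m)}\|u\|_{L^m},\qquad0<t\le1,\quad 2\le m\le\infty,\tag{2.1}$$
uniformly in $\epsilon$. By comparison, the same bound holds for the evolution with a bounded time-dependent potential.

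Fix $R,c_0>0$ such that $f(s)s\le-c_0s^2$ for $|s|\ge R$. Solutions with bounded data are global, and comparison gives
$$(|u(t)|-R)^+\le e^{-c_0t}e^{-tA_\epsilon}(|u(0)|-R)^+.\tag{2.2}$$
The *attractor* $\mathcal A_\epsilon$ is the union of the orbits of all bounded full solutions. It is compact in $X_\epsilon$ and lies in $\{\|u\|_\infty\le R\}$. Under the growth condition of Theorem B, (2.2) shows that it is the global attractor considered in [16, 17].

## 3. Spectral gap condition

Let $d(z)=\operatorname{dist}(z,\partial\Omega)$. For $z=(x,y)\in\Omega$, let $\Gamma(z)$ be the component of $\Omega_x$ containing $z$, and let $|\Gamma(z)|$ be its $N$-dimensional measure. The *depth* of a component is the supremum of $d$ on it. Let $n(x,\delta)$ be the number of components of $\Omega_x$ of depth greater than $\delta$, and put
$$\ell(\delta)=\int_{\mathbb R}n(x,\delta)\,dx=\int_{\{\operatorname{depth}\Gamma(z)>\delta\}}\frac{dz}{|\Gamma(z)|}.$$
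The measure and the depth of $\Gamma(z)$ are lower semicontinuous in $z$, so these integrals are defined. They are finite, because every component counted contains a disc of radius $\delta$.

**Proposition 3.1.** *There is $c>0$ such that, for small $\delta$, the operator $A_0$ has at most $\ell(\delta)/\delta$ eigenvalues below $c\delta^{-2}$.*

*Proof.* In a Lipschitz chart, translation by $C\delta$ in the inward direction of the chart moves $\{d\le2\delta\}$ into $\{d>2\delta\}$ along segments in $\Omega$. Integrating along these segments and summing over finitely many charts, we get
$$\|u\|^2\le C\int_{\{d>2\delta\}}u^2+C\delta^2\|\nabla u\|^2,\qquad u\in H^1(\Omega).\tag{3.1}$$
By averaging, choose a grid $x_k=x_0+k\delta$ with $\sum_kn(x_k,\delta)\le\ell(\delta)/\delta$. Require $u\in H^1_s$ to vanish on all the components counted in this sum. This is one linear condition for each component.

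If $d(x,y)>2\delta$ and $x_k\le x<x_{k+1}$, then the segment from $(x_k,y)$ to $(x,y)$ lies in $\Omega$, and $u(x_k,y)=0$. Thus
$$u(x,y)^2\le\delta\int_{x_k}^xu_x(x',y)^2\,dx'.$$
Integration and (3.1) give $\|u\|^2\le C\delta^2a_0(u,u)$. The min-max principle completes the proof. ∎

**Proposition 3.2.** *If $\Omega$ is of class $\mathcal C^r$, $r\ge1$, then*
$$m(t):=\ell(t)-\ell(2t)=o(t^{1-N/r})\qquad\text{as }t\to0.$$

*Proof.* Call a component *shallow* if its depth lies in $(t,2t]$.

*The case $r=1$.* In a rotated chart, write the points with $d\le2t$ as $z=(\xi,h(\xi)-t\tau)$, where $0<\tau\le C$. Then $t^{N-1}m(t)$ is bounded by a finite sum of integrals
$$\iint\mathbf 1_{\{\Gamma(z)\text{ shallow}\}}\frac{t^N}{|\Gamma(z)|}\,d\tau\,d\xi,$$
whose integrands are uniformly bounded.

Suppose $h$ is differentiable at $\xi$, and dilate $\Omega$ by $1/t$ about $(\xi,h(\xi))$. The dilated domains eventually contain every compact subset of a certain open half-space, and the image of $z$ is a fixed point of that half-space. The vertical section of the half-space through this point is convex and has infinite measure. Hence $|\Gamma(z)|/t^N\to\infty$. Rademacher's theorem and dominated convergence give the assertion.

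*The case $r=k+\alpha>1$.* Near a boundary point whose normal is not parallel to the $x$-axis, a fixed vertical translation moves all points of $\Omega$, within $\Omega$, to a fixed distance from the boundary. For small $t$, no shallow component meets such a neighborhood.

By compactness and reflection, it remains to consider a chart $J\times Q_0$, with $Q_0$ a closed cube, in which
$$\Omega=\{x<h(y)\},\qquad h\in\mathcal C^r,\qquad d\le h(y)-x\le C_1d.$$
For a closed cube $Q\subset Q_0$, count the shallow components of $\Omega_x$ containing a point $(x,y)$ with $y\in Q$ and $d(x,y)>t$. Let $m(Q,t)$ be the upper integral of this number over $x\in J$. We claim that
$$m(Q,t)\le Ct\quad\text{if }|h-P|\le t/4\text{ on }Q\text{ for a polynomial }P\text{ of degree}\le k.\tag{3.2}$$

Consider the critical sets of the restrictions of $P$ to the open faces of $Q$, of all dimensions. These semialgebraic sets have at most $C(N,k)$ connected components altogether, and $P$ is constant on each component [3]. Let $\Gamma\ni(x,y)$ be counted in $m(Q,t)$, and let $D$ be the component of $Q\cap\{P\ge x+t/2\}$ containing $y$. Then $\{x\}\times D\subset\Gamma$, and so
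$$x+3t/4<\max_DP\le x+(2C_1+1)t.$$
A maximum point is a local maximum of $P$ on $Q$. It therefore belongs to one of the critical components, say $Z$, and $Z\subset D$. For fixed $x$, different $\Gamma$ give different $Z$. A given $Z$ occurs only for $x$ in an interval of length $(2C_1+1)t$. This proves (3.2).

Fix a large $M$ and divide $Q_0$ into equal cubes of side between $Mt^{1/r}/2$ and $Mt^{1/r}$. By further subdivision, Taylor's formula and (3.2), each cube satisfies $m(Q,t)\le CM^Nt$. Call $Q$ *good* if $m(Q,t)=0$ or $\operatorname{osc}_Qh\le t/4$. A good cube satisfies $m(Q,t)\le Ct$.

For almost every $y$, the cubes containing $y$ are good when $t$ is small. If $\nabla h(y)\ne0$, this follows from the vertical translation above. Next, the gradient of a Lipschitz function vanishes almost everywhere on its zero set. Thus $\{\nabla h=0\}$ agrees, up to a null set, with the set $Z_0$ on which all derivatives of $h$ of orders $1,\dots,k$ vanish. Taylor's formula gives
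$$|\nabla h|\le C\operatorname{dist}(\cdot,Z_0)^{r-1}.$$
At a density point $y$ of $Z_0$ we obtain $\operatorname{osc}_{B(y,\rho)}h=o(\rho^r)$, as required.

The total volume of the other cubes consequently tends to zero. Hence
$$\limsup_{t\to0}t^{N/r-1}m(Q_0,t)\le CM^{-N}.$$
Now let $M\to\infty$. ∎

**Theorem 3.3.** *Let $\Omega$ be of class $\mathcal C^r$, $r\ge1$.*

1. *If $N=1$ or $r>N$, then $\liminf\lambda_{0,\nu}/\nu^2>0$ and (1.1) holds.*
2. *If $r<N$, then $\lambda_{0,\nu}/\nu^{2r/N}\to\infty$.*
3. *If $r\ge N/2$, then (1.2) holds.*

*Proof.* We have $\ell(\delta)=\sum_{j\ge0}m(2^j\delta)$. By Proposition 3.2, $\ell$ is bounded if $r>N$, and $\ell(\delta)=o(\delta^{1-N/r})$ if $r<N$. If $N=1$, the components of a section have distinct upper endpoints on $\partial\Omega$, so
$$\ell(\delta)\le\int\#\{y\mid(x,y)\in\partial\Omega\}\,dx\le\mathcal H^1(\partial\Omega).$$
Proposition 3.1 now gives the growth estimates in (1) and (2). The first of them implies $\limsup(\lambda_{0,\nu+1}^{1/2}-\lambda_{0,\nu}^{1/2})>0$, and hence (1.1). For $N\ge2$, apply (2) with $r=N/2$. It gives $\lambda_{0,\nu}/\nu\to\infty$, which is incompatible with bounded gaps. ∎

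## 4. Inertial manifolds

Choose $\tilde f\in C^1(\mathbb R)$ which equals $f$ on $[-R-2,R+2]$, is linear for large $|s|$, and satisfies $\tilde f(s)s\le-c_0s^2$ for $|s|\ge R$. Put $K=\sup|\tilde f'|$. By (2.2), replacing $f$ by $\tilde f$ does not change the attractors. Given $\nu$, let $P_\epsilon$ be the projection onto the first $\nu$ eigenfunctions of $A_\epsilon$.

**Theorem 4.1.** *Let $f\in C^1(\mathbb R)$ be dissipative and assume (1.2). Then there are $\nu\in\mathbb N$, numbers $\epsilon_0,\zeta>0$ and a bounded open set $\mathcal V\subset\mathbb R^\nu$ with the following properties. For $0\le\epsilon\le\epsilon_0$ there are an isomorphism $E_\epsilon:\mathbb R^\nu\to\operatorname{ran}P_\epsilon$ and a Lipschitz $C^1$-map $\Lambda_\epsilon:\mathbb R^\nu\to X_\epsilon$ such that $P_\epsilon\Lambda_\epsilon=E_\epsilon$ and:*

1. *$\Lambda_\epsilon(\mathbb R^\nu)$ is invariant for $\dot u+A_\epsilon u=\tilde f(u)$, with reduced vector field*
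$$v_\epsilon(\xi)=E_\epsilon^{-1}\bigl(-A_\epsilon E_\epsilon\xi+P_\epsilon\tilde f(\Lambda_\epsilon(\xi))\bigr).$$
2. *$\mathcal A_\epsilon\subset\Lambda_\epsilon(\mathcal V)\subset\{\|u\|_\infty\le R+1\}$, and $\Lambda_\epsilon(\mathcal V)$ is positively invariant for the original equation $(E_\epsilon)$.*
3. *For each solution $u$ of $(E_\epsilon)$ with bounded data there is a solution $\bar u$ in $\Lambda_\epsilon(\mathcal V)$, defined for large $t$, with $\|u(t)-\bar u(t)\|_\epsilon=O(e^{-\zeta t})$.*
4. *As $\epsilon\to0$, we have $v_\epsilon\to v_0$ in $C^1_{\rm loc}$ and, locally uniformly in $\xi$,*
$$\|\Lambda_\epsilon(\xi)-\Lambda_0(\xi)\|_\epsilon+\sum_{j=1}^\nu\|\partial_j\Lambda_\epsilon(\xi)-\partial_j\Lambda_0(\xi)\|_\epsilon\to0.$$

*In particular, these conclusions hold for every bounded Lipschitz domain if $N\le2$, and for every bounded domain of class $\mathcal C^{N/2}$ if $N\ge3$.*

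*Proof.* *Step 1: linear estimates.* By (1.2) and Theorem A, choose $\nu$ and $\zeta<\zeta'$ such that, for small $\epsilon$,
$$\lambda_{\epsilon,\nu}+4K<\zeta<\zeta'<\lambda_{\epsilon,\nu+1}-4K.$$
Let $E_0$ be an isometry onto $\operatorname{ran}P_0$ and put $E_\epsilon=P_\epsilon E_0$. Define
$$G_\epsilon(t)=e^{-tA_\epsilon}(1-P_\epsilon)\quad(t>0),\qquad G_\epsilon(t)=-e^{-tA_\epsilon}P_\epsilon\quad(t<0).$$
For $\epsilon=0$, extend these operators by zero on $(L^2_s)^\perp$.

Let $\mu\in\{\zeta,\zeta'\}$, and let $B^\mu(Y)$ be the space of continuous maps $h:(-\infty,0]\to Y$ with finite norm $\sup e^{\mu t}\|h(t)\|_Y$. By the spectral theorem,
$$\mathcal G_\epsilon h(t)=\int_{-\infty}^0G_\epsilon(t-\tau)h(\tau)\,d\tau$$
has norm at most $1/(2K)$ on $B^\mu(L^2)$. Moreover,
$$e^{\mu t}\|G_\epsilon(t)\|_{L^2\to X_\epsilon}\le C(1+|t|^{-1/2})e^{-K|t|}.$$
So $\mathcal G_\epsilon:B^\mu(L^2)\to B^\mu(X_\epsilon)$ is bounded uniformly in $\epsilon$.

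For fixed $t\ne0$, the tails of the eigenfunction expansion of $G_\epsilon(t)$ are uniformly small in operator norm. Theorem A therefore gives $\|G_\epsilon(t)-G_0(t)\|_{L^2\to X_\epsilon}\to0$. By dominated convergence,
$$\|\mathcal G_\epsilon-\mathcal G_0\|_{B^\mu(L^2)\to B^\mu(X_\epsilon)}\to0.\tag{4.1}$$
Likewise $e^{-tA_\epsilon}E_\epsilon-e^{-tA_0}E_0\to0$ as maps from $\mathbb R^\nu$ to $B^\mu(X_\epsilon)$.

*Step 2: the invariant manifold.* By the contraction principle, the equation
$$y=e^{-tA_\epsilon}E_\epsilon\xi+\mathcal G_\epsilon\tilde f(y)$$
has a unique solution $y_\epsilon(\xi)\in B^\zeta(L^2)$. These are exactly the solutions of the modified equation which belong to $B^\zeta(L^2)$. Thus $\Lambda_\epsilon(\xi)=y_\epsilon(\xi)(0)$ satisfies (1), and its range contains $\mathcal A_\epsilon$. By Step 1, $y_\epsilon$ is Lipschitz into $B^\zeta(X_\epsilon)$, uniformly in $\epsilon$. Also $y_\epsilon-y_0\to0$ in that norm, locally uniformly in $\xi$.

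*Step 3: derivatives.* We use the following observation. If $y_n\to y$ in $B^\zeta(L^2)$ and $(h_n)$ is bounded in $B^\zeta(H^1)$, then
$$(\tilde f'(y_n)-\tilde f'(y))h_n\to0\quad\text{in }B^{\zeta'}(L^2).\tag{4.2}$$
Indeed, on bounded time intervals the first factor tends to zero uniformly in every $L^m$, $m<\infty$, and the Hölder and Sobolev inequalities apply. The factor $e^{(\zeta'-\zeta)t}$ controls the remaining times.

Let $Z_\epsilon(\xi)\eta$ be the solution of
$$Z=e^{-tA_\epsilon}E_\epsilon\eta+\mathcal G_\epsilon\bigl(\tilde f'(y_\epsilon(\xi))Z\bigr).$$
It is $O(|\eta|)$ in $B^\zeta(X_\epsilon)$. Subtract the fixed point equations and apply (4.2) and the contraction estimate. This gives
$$y_\epsilon(\xi+\eta)-y_\epsilon(\xi)-Z_\epsilon(\xi)\eta=o(|\eta|),$$
first in $B^{\zeta'}(L^2)$ and then, by Step 1, in $B^{\zeta'}(X_\epsilon)$. The same subtraction shows that $Z_\epsilon$ is continuous in $\xi$ in this norm. Together with (4.1), it also shows that $Z_{\epsilon_n}(\xi_n)-Z_0(\xi)\to0$ if $\epsilon_n\to0$ and $\xi_n\to\xi$. Evaluation at $t=0$ proves that $\Lambda_\epsilon$ is $C^1$ and that (4) holds.

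*Step 4: the original equation.* By (2.2), the sets $\mathcal K_\epsilon=\Lambda_\epsilon^{-1}(\mathcal A_\epsilon)$ are the global attractors of the reduced equations, and they are uniformly bounded. For $\xi_0\in\mathcal K_0$ we have $|y_0(\xi_0)(-1)|\le R$. Applying (2.1) and (2.2) on $[-1,0]$ and using Step 2, we obtain
$$\|\Lambda_\epsilon(\xi)\|_\infty\le R+C\operatorname{dist}(\xi,\mathcal K_0)+o(1)\qquad(\epsilon\to0),\tag{4.3}$$
uniformly in $\xi$.

The converse Liapunov theorem [20] gives a smooth proper function $W\ge0$ which vanishes exactly on $\mathcal K_0$ and satisfies $\nabla W\cdot v_0<0$ elsewhere. Put $\mathcal V=\{W<\eta\}$ with $\eta$ small, and choose $M>\eta$ such that $W\le M$ on all $\mathcal K_\epsilon$. For small $\epsilon$ we have $\nabla W\cdot v_\epsilon<0$ on $\{\eta/2\le W\le M\}$. Hence $\mathcal V$ is positively invariant and contains $\mathcal K_\epsilon$. Now (4.3) gives (2).

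*Step 5: tracking.* After a time shift, $u$ solves the modified equation for $t\ge0$. Let $\chi$ be smooth, with $\chi=0$ for $t\le1$ and $\chi=1$ for $t\ge2$. The equation
$$w=G_\epsilon*\bigl(\tilde f(\chi u+w)-\chi\tilde f(u)-\chi'u\bigr)$$
is a contraction for the norm $\sup_{t\in\mathbb R}e^{\zeta t}\|w(t)\|$. The full solution $\bar u=\chi u+w$ lies on the manifold and eventually enters $\Lambda_\epsilon(\mathcal V)$. Step 1 gives the estimate in $X_\epsilon$. ∎

*Remark.* In [17] the modified nonlinearity agrees with the Nemitski operator of $f$ on an $H^1$-neighborhood of the attractors. Under the growth condition, this can be arranged here too. Use $\tilde f(u)+\chi(u)(f(u)-\tilde f(u))$, where $\chi$ is a Lipschitz $C^1$ cut-off on $H^1(\Omega)$ which equals one near $\mathcal A_0$ and has support close to $\mathcal A_0$. By (4.3), the added term vanishes on $\Lambda_\epsilon(\mathbb R^\nu)$. After decreasing $\mathcal V$ and $\epsilon_0$, the sets $\Lambda_\epsilon(\mathcal V)$ lie in the interior of $\{\chi=1\}$.

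## 5. Description of the limit problem on a domain with twigs

From now on $N\ge3$ and $A=A_0$. We construct a domain whose limit problem lives on an infinite tree. For related spectral asymptotics on comb graphs, see [13].

Let $H\in C_c^\infty(\mathbb R^N)$ be radial, with $H(0)=1$, strictly decreasing for $|y|\le1$, and zero for $|y|\ge1$. A *twig* of length $l$ and radius $\varrho$ is a translate or mirror image of
$$\{0<x<lH(y/\varrho)\}.$$
With a Dirichlet condition at the base, its limit operator has simple eigenvalues $\kappa_m/l^2$, where the $\kappa_m>0$ depend only on $H$. Simplicity follows from uniqueness for the Cauchy problem at the base.

Choose an increasing sequence $(d_j)$ with
$$0<d_1\le\tfrac1{100},\qquad d_{j+1}-d_j\le\tfrac1{100},\qquad d_{j+1}-d_j\to0,\qquad d_j\ge\frac{cj}{\log(j+1)}.$$
After small perturbations, the numbers $\kappa_md_j/\kappa_1$ are pairwise distinct. Let $\mathcal D$ be the set of these numbers. Choose $\vartheta\in(1,2)$ such that
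$$\vartheta(\mathcal D-\mathcal D)\cap(\mathcal D-\mathcal D)=\{0\}.\tag{5.1}$$

The families $T_1$ and $T_2$ each consist of twigs with lengths and radii
$$l_j=(\kappa_1/d_j)^{1/2},\qquad\varrho_j=c\,(j\log^2(j+1))^{-1/N}.$$
The family $T_3$ has lengths $\vartheta^{-1/2}l_j$ and the same radii. Since $\sum\varrho_j^N<\infty$, for small $c$ the closed bases of each family fit disjointly into a ball of diameter one.

Now take coaxial cylinders of radii $\varrho_0,8,4,\varrho_0$ over the intervals $S_j=[j,j+1]$, $j=0,1,2,3$, with $\varrho_0$ small. Round their edges smoothly, symmetrically on $S_0$ and $S_3$. Make the rounding so slight that, on each $S_j$, the sectional measure $p(x)$ is constant on $[j+0.05,j+0.95]$ and $\log p$ has small variation. Attach the twigs to the flat annular faces as follows:

- $T_1$ at $x=1$, within $5<|y|<7$, pointing left;
- $T_2$ at $x=2$, within $5<|y|<7$, pointing right;
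- $T_3$ at $x=3$, within $1<|y|<3$, pointing right.

Call the resulting domain $\Omega$. The bases are disjoint, and $l_j\varrho_j^{-r}\to0$ for $r<N/2$. Hence *$\Omega$ is of class $\mathcal C^r$ for every $r<N/2$.*

By Section 2, $H^1_s$ consists of the functions of finite energy on a weighted tree whose values match at the vertices. The tree is the path $I=[0,4]$, of weight $p$, with $T_i$ attached at the vertex $i$, $i=1,2,3$. At each vertex we distinguish three *branches*: the part to its left, the part to its right, and $T_i$. The *flux* along an edge is its weight times the outward derivative from the vertex.

For $q\in L^1(I)$ and $V\in\mathbb R^3$, define in the sense of forms
$$L(q,V)=A-q\mathbf 1_I-\sum_{i=1}^3V_i\mathbf 1_{T_i}.$$
Denote its eigenvalues by $\mu_1\le\mu_2\le\cdots$ and its normalized eigenfunctions by $w_1,w_2,\dots$. Restriction maps $H^1_s$ boundedly into $C(I)$. Thus the eigenvalues and the isolated spectral projections are continuous in $(q,V)\in L^1\times\mathbb R^3$. Let $\Sigma_j$ be the spectrum on $S_j$, with Dirichlet conditions at $1,2,3$ and Neumann conditions at $0,4$.

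We next fix a reference equilibrium. Let $g_*$ be smooth and nonincreasing on $I$, with $g_*(4-x)=-g_*(x)$, equal to $1$ on $[0,0.8]$ and to $0$ on $[0.9,3.1]$. Define $\phi_*$ on $I$ by
$$p\phi_*'(x)=\int_0^xpg_*,\qquad\phi_*(0)=0,$$
and extend it to $T_i$ by the constant $a_i=\phi_*(i)$. Then $p\phi_*'>0$ on $(0,4)$. The formula $f_*(\phi_*(x))=-g_*(x)$ defines a smooth function, since $p$ is constant wherever $g_*$ varies. Extend $f_*$ smoothly so that $f_*(s)=-s$ for large $|s|$. Then $A\phi_*=f_*(\phi_*)$, and $f_*$ vanishes near each $a_i$. Put $q_*=f_*'(\phi_*)|_I$.

**Lemma 5.1.** *If $\varrho_0$ and the rounding are small enough, there is an open ball $\mathcal Q$ about $q_*$ in $L^1(I)$ such that, for $q\in\mathcal Q$:*

1. *$\mu_1(q,V)>0$ whenever all $V_i\le-1$;*
2. *$\Sigma_j\subset(3/2,\infty)$ for all $j$;*
3. *$\Sigma_0\cap\Sigma_1=\Sigma_2\cap\Sigma_3=\emptyset$.*

*Proof.* We treat the left end; the right end is symmetric. We have $q_*=0$ on $[1,3]$. On $S_0$, the function $q_*=-g_*'/\phi_*'$ is nonnegative, is supported in $[0.8,0.9]$, and has integral at most $1.3$.

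The inequality $w(x)^2\le2w(1)^2+2(1-x)\int_x^1w'^2$ gives
$$\int_{S_0}pq_*w^2\le0.6\int_{S_0}pw'^2+C\varrho_0^Nw(1)^2.$$
The value $w(1)^2$ is bounded by the squared $H^1$-norm on one twig, with a constant independent of $\varrho_0$. This proves (1) for $q_*$, and hence for nearby $q$.

If $w(1)=0$, the same computation gives the factor $0.3$ in place of $0.6$. Since $0.7\pi^2/4>3/2$, assertion (2) follows.

For (3), let $k^2\in\Sigma_0\cap\Sigma_1$. The Prüfer angle, defined by $\tan\alpha=kw/w'$, satisfies
$$\alpha'=k+\frac qk\sin^2\alpha+\frac{p'}p\sin\alpha\cos\alpha.$$
Integration over $S_1$ shows that $k\ge3$ and $\operatorname{dist}(k,\pi\mathbb Z)<0.1$. Integration over $S_0$ then gives $\operatorname{dist}(k,\pi/2+\pi\mathbb Z)<1$, a contradiction. ∎

Fix $q\in\mathcal Q$. We shall use three elementary facts about an eigenfunction $w$ with eigenvalue $\mu$.

**(F1)** *The restriction of $w$ to $T_i$ lies in a space of dimension at most one, determined by $\mu+V_i$.* If $\mu+V_i$ is not a Dirichlet eigenvalue of $T_i$, the restriction is determined by $w(i)$. Otherwise, Green's formula on the resonant twig gives $w(i)=0$, and $w$ vanishes on the other twigs of $T_i$.

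**(F2)** *If $w(i)\ne0$ and $\mu+V_i$ is below the first Dirichlet eigenvalue of a twig of $T_i$, then $w$ has the sign of $w(i)$ throughout that twig.* This is the maximum principle.

**(F3)** *If $w$ vanishes at a vertex, then at some vertex $\mu$ is a Dirichlet eigenvalue of two of the three branches.* If $w$ and all its fluxes vanish at a vertex, then $w$ vanishes on the adjacent edges and at the neighboring vertices. Since $w\not\equiv0$, there must be a vertex where $w=0$ and some flux is nonzero. Kirchhoff's condition then provides a second branch with nonzero flux.

**Lemma 5.2.** *For almost every $V$, all eigenvalues are simple at every point of the three lines through $V$ parallel to the axes. Consequently, if $O\subset\mathbb R^3$ is open and connected, then for each $m$ the set $\{V\in O\mid\mu_1<\dots<\mu_m\}$ is open, dense in $O$ and connected.*

*Proof.* Two branches at a vertex depend on disjoint sets of the variables $V_i$. At least one of them is a twig family, or contains $S_0\cup S_1$, or contains $S_2\cup S_3$. By Lemma 5.1(3), no Dirichlet eigenfunction of that branch vanishes on all its twigs. Its eigenvalues therefore decrease strictly when all its variables increase by the same amount. By Fubini's theorem, the two branches have disjoint spectra for almost every $V$.

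Call $V$ *generic* if no eigenfunction vanishes at a vertex. By (F3), almost every $V$ is generic. Suppose that $V'$ differs from a generic $V$ only in the $i$-th coordinate and has a multiple eigenvalue. By (F1), some eigenfunction vanishes on $T_i$. It is then also an eigenfunction for $V$, which is impossible.

In a box, for almost all pairs $V,V'$, the points $V$, $V'$ and $(V_1',V_2,V_3)$ are generic. Changing the coordinates in order joins $V$ to $V'$ through simple spectra. This proves the last assertion for boxes, and chains of boxes give the general case. ∎

**Definition 5.3.** The pair $(q,V)$ is *$n$-regular* if $0<\mu_1<\dots<\mu_{n+2}$ and
$$\int_{T_2}|w_n|^{\mu_k/\mu_n}w_k\,dz\ne0\qquad(1\le k<n).\tag{5.2}$$
This is an open condition in $L^1(I)\times\mathbb R^3$.

**Lemma 5.4.** *There is a nonincreasing sequence $\delta_n\in(0,\infty]$, tending to zero, with the following property. For all $q\in\mathcal Q$ and $n\ge2$, the box $O_n=(-1-\delta_n,-1)^3$ contains points $V^*$ and $V^1$ such that:*

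1. *At $V^*$ we have $\mu_{n-1}<\mu_n=\mu_{n+1}<\mu_{n+2}$, and the forms $\int_{T_i}w^2$, $i=1,2,3$, span the quadratic forms on the eigenspace of $\mu_n$.*
2. *The pair $(q,V^1)$ is $(n+1)$-regular.*

The proof is given in the Appendix.

An *$n$-crossing* from $V^0$ to $V^1$ is a smooth map $V(\tau,\omega)$ on $\mathbb R\times[-1,1]$, equal to $V^0$ for $\tau\le0$ and to $V^1$ for $\tau\ge1$, such that:

- $\mu_{n-1}<\mu_n$, $\ 0<\mu_n$ and $\mu_{n+1}<\mu_{n+2}$ everywhere;
- $\mu_n<\mu_{n+1}$ for $\omega=\pm1$;
- continuation of $w_n$ from $V^0$ along $\omega=1$ and along $\omega=-1$ gives opposite vectors at $V^1$.

**Proposition 5.5.** *Let $O\supset O_n$ be a connected open set on which $\mu_n>0$. Suppose that $\mu_{n-1}<\mu_n<\mu_{n+1}<\mu_{n+2}$ at $V^0\in O$. Then there is an $n$-crossing in $O$ from $V^0$ to the point $V^1$ of Lemma 5.4.*

*Proof.* By Lemma 5.4(1), there is a plane through $V^*$, with coordinates $(\xi_1,\xi_2)$, on which the first order perturbation of the double eigenvalue has the matrix
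$$\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix}.$$
On the boundary of a small disc in this plane, $\mu_n$ is simple and $w_n$ changes sign after one turn. By Lemma 5.2, we can join $V^0$ to a point of this circle, and that point to $V^1$, while keeping $\mu_{n-1},\dots,\mu_{n+2}$ distinct. Between the two paths insert a family of loops in the disc, equal to the constant loop for $\omega=-1$ and to the boundary circle for $\omega=1$. ∎

## 6. Nonexistence of inertial manifolds

**Theorem 6.1.** *Let $N\ge3$ and let $\Omega$ be the domain of Section 5, which is of class $\mathcal C^r$ for every $r<N/2$. There is $f\in C^1(\mathbb R)$, with $f(s)=-s$ for large $|s|$, for which $(E_0)$ has an equilibrium $\phi$ and points $u^{(n)}\in\mathcal A_0\setminus\{\phi\}$ such that*
$$u^{(n)}\to\phi,\qquad\frac{u^{(n)}-\phi}{\|u^{(n)}-\phi\|_X}\rightharpoonup0\qquad\text{in }X,$$
*both for $X=L^2_s$ and for $X=H^1_s$.*

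*Consequently, no neighborhood of $\phi$ in $\mathcal A_0$ is contained in a finite-dimensional $C^1$-submanifold of $X$, or in a Lipschitz graph over a finite-dimensional subspace of $X$.*

We obtain $f$ as a limit of smooth functions.

**Definition 6.2.** A pair $(f,\phi)$ is *admissible* if:

- $f$ is smooth and equals $f_*$ outside the range of $\phi_*$;
- $A\phi=f(\phi)$, and $\phi$ has the same range as $\phi_*$;
- $\phi\equiv a_i$ on $T_i$, and $p\phi'>0$ on $(0,4)$;
- $q=f'(\phi)|_I$ belongs to $\mathcal Q$.

Then $f(a_i)=0$, and the linearization at $\phi$ is $L(q,V)$ with $V_i=f'(a_i)$.

A *triple* $(f,\phi,u)$ consists of an admissible pair and a full solution $u$ which converges in $L^\infty$, as $t\to-\infty$, to a hyperbolic equilibrium $\phi^-$ with $\phi^-(i)\ne a_j$ for all $i,j$. The triple has *order $n$* if $(q,V)$ is $n$-regular and, for some $c>0$ and a choice of the sign of $w_n$,
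$$u(t)-\phi=ce^{-\mu_nt}(w_n+o(1))\quad\text{in }L^\infty\text{ as }t\to\infty.$$

Continuity of a family of triples refers to the $C^\infty$-topology for $f$, the $L^\infty$-norm for $\phi$, and uniform convergence in $L^\infty$ on each half-line $(-\infty,T]$ for $u$.

**Lemma 6.3.** *Let $(f,\phi,u)$ range over a compact continuous family of triples, and fix $K,T$. For all sufficiently small $\sigma$ the following holds. If $g$ is smooth and*
$$g(a_i)=0,\qquad|g'|\le K,\qquad\operatorname{supp}g\subset\bigcup_i[a_i-\sigma,a_i+\sigma],$$
*then there is a triple $(\tilde f,\tilde\phi,\tilde u)$ with $\tilde f=f+g+h$, where $h$ vanishes near the $a_i$ and*
$$\|h\|_{C^2}+\|\tilde\phi-\phi\|_\infty+\|\tilde q-q\|_{L^1}+\sup_{t\le T}\|\tilde u(t)-u(t)\|_\infty\le C\sigma.$$
*The constant $C$ is independent of $g$ and $\sigma$. The new triple depends continuously on the data, and $(\tilde f,\tilde\phi)$ depends smoothly on smooth parameters in $g$.*

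*Proof.* On $[i-\frac12,i+\frac12]$ solve
$$(p\phi_i')'+p\,(f+g)(\phi_i)=0$$
with the same value and flux at $i$ as $\phi$. Since $|g|\le K\sigma$, Gronwall's inequality shows that $\phi_i-\phi$ and $p(\phi_i'-\phi')$ are $O(\sigma)$. Where $0.4\le|x-i|\le0.45$, the weight is constant and $g(\phi_i)=0$. There all derivatives of $\phi_i-\phi$ are $O(\sigma)$.

Let $\chi_i$ be a cut-off which equals one for $|x-i|\le0.4$ and zero for $|x-i|\ge0.45$. On $I$ put
$$\tilde\phi=\phi+\sum_i\chi_i(\phi_i-\phi),\qquad h(\tilde\phi)=-\frac{(p\tilde\phi')'}p-(f+g)(\tilde\phi),$$
and let $\tilde\phi=a_i$ on $T_i$. Since $\tilde\phi$ is increasing, this defines a smooth function $h$. It is supported in the values taken where the cut-offs vary, and is $O(\sigma)$ in $C^2$. The function $g'(\tilde\phi)|_I$ is bounded by $K$ and supported in intervals of length $O(\sigma)$. This gives the bound on $\tilde q-q$.

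It remains to construct $\tilde u$. The sets $\{\phi^-=a_j\}$ have measure zero. Otherwise uniqueness for the ordinary differential equation would give $\phi^-\equiv a_j$ on an edge, and hence at a vertex.

Fix $m>N+1$. On the $L^\infty$-ball of radius $\rho$ about $\phi^-$, the map $v\mapsto(g+h)(v)$ into $L^m$ has Lipschitz constant at most
$$K\,\bigl|\{\min_j|\phi^--a_j|\le\rho+\sigma\}\bigr|^{1/m}+C\sigma.$$
This tends to zero with $\rho$ and $\sigma$, uniformly over the compact family. By hyperbolicity and (2.1), the Green kernel of the exponential dichotomy at $\phi^-$ has integrable norm from $L^m$ to $L^\infty$.

Choose $T_0$ such that $\|u(t)-\phi^-\|_\infty<\rho/2$ for $t\le T_0$. Consider the Lyapunov–Perron equation for $\tilde f$ on $(-\infty,T_0]$, with the same unstable component at $T_0$ as $u$. For small $\rho$, and then small $\sigma$, it is a contraction on the ball of radius $\rho$. Its solution $\tilde u$ depends continuously on the data and is within $C\sigma$ of $u$.

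The stationary version of the contraction gives an equilibrium within $C\sigma$ of $\phi^-$. The contraction estimate shows that $\tilde u$ converges to it as $t\to-\infty$. It is hyperbolic, because its linearization differs from the old one by a potential which is small in $L^m$. Its vertex values still avoid the $a_j$. Finally, Gronwall's inequality extends the estimate from $T_0$ to $T$. ∎

The next property says that the modes below $w_n$ can be adjusted freely.

**Definition 6.4.** Let $(f,\phi)$ be admissible, with $\mu_n>0$ and $\mu_{n-1}<\mu_n<\mu_{n+1}<\mu_{n+2}$. Let $\mathbb B$ be the closed unit ball of $\operatorname{span}(w_1,\dots,w_{n-1})$. The pair has *property $(P_n)$* if, for a choice of the sign of $w_n$, the following holds. For every $\eta>0$ there are $\rho\in(0,\eta)$, $T\in\mathbb R$ and a continuous family of triples $(f_\xi,\phi_\xi,u_\xi)$, $\xi\in\mathbb B$, with
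$$\|f_\xi-f\|_{C^1}+\|\phi_\xi-\phi\|_\infty<\eta,\qquad\Bigl\|\frac{u_\xi(T)-\phi_\xi}\rho-w_n-\xi\Bigr\|_\infty<\eta.\tag{6.1}$$

**Lemma 6.5.** *There is an admissible pair with property $(P_2)$.*

*Proof.* By Lemma 5.2, fix $V_1,V_3<-1$ such that $L(q_*,V)$ has simple spectrum for all $V_2$. The eigenvalue $\mu_2$ is positive for $V_2=-1$ and tends to $-\infty$ as $V_2\to\infty$.

At a zero of $\mu_2$, the function $w_2$ vanishes at no vertex. This follows from (F3), because a branch not containing $T_2$ has positive Dirichlet spectrum by Lemma 5.1(1). In particular $\partial\mu_2/\partial V_2<0$ there, so the zero is unique. By (F2), $\int_{T_1}w_2^3\ne0$.

For $V_2$ near this zero, apply the construction of $(\tilde f,\tilde\phi)$ in Lemma 6.3 to $(f_*,\phi_*)$, with $g(a_i+s)=\sigma G_i(s/\sigma)$. Choose $G_i\in C_c^\infty(-1,1)$, depending smoothly on $V_2$, with
$$G_i(0)=0,\qquad G_i'(0)=V_i,\qquad G_1''(0)=1,\qquad G_2''(0)=G_3''(0)=0.$$
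This gives a smooth one-parameter family of admissible pairs $(f,\phi)$. For small $\sigma$, the eigenvalue $\mu_2$ still changes sign along it. Take its first zero. There $\mu_1<0=\mu_2<\mu_3<\mu_4$, the vertex values of $w_2$ are nonzero, and
$$\beta:=\int_\Omega f''(\phi)w_2^3=\sigma^{-1}\int_{T_1}w_2^3+O(1)\ne0.$$
Here we used that $g''(\phi)|_I$ is $O(\sigma^{-1})$ and is supported in a set of measure $O(\sigma)$. Fix such a $\sigma$.

Apply the center manifold theorem with parameters [11, Chapter 6], [19], in a fractional power space over $L^m$ which embeds in $L^\infty$. It gives a two-dimensional local center-unstable manifold containing a normally repelling center curve. On that curve the equation is
$$\dot\zeta=-\mu_2\zeta+(\beta/2+o(1))\zeta^2.$$

Fix a nearby parameter with $\mu_2>0$ small. On the two-dimensional manifold, $\phi$ is then a saddle, and there is a hyperbolic source
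$$\phi^-=\phi+(2\mu_2/\beta)w_2+o(\mu_2).$$
Its vertex values avoid the $a_j$. Choose the sign of $w_2$ to point toward $\phi^-$. The points of the manifold near $\phi$ which lie on the side of $\phi^-$ of the unstable curve of $\phi$ converge backward to $\phi^-$. That curve is tangent to $w_1$. For small $\rho$ these points therefore include a continuous arc $\phi+\rho(w_2+\xi)+o(\rho)$, $\xi\in\mathbb B$. This proves $(P_2)$, with $f_\xi=f$. ∎

**Lemma 6.6.** *If $(f,\phi,u)$ has order $n$, then $(f,\phi)$ has property $(P_n)$. In addition, one can require $T>1/\eta$ and $\sup_{t\le T}\|u_\xi(t)-u(t)\|_\infty<\eta$.*

*Proof.* Write $L=L(q,V)$ and $z_0(t)=e^{-\mu_nt}w_n$. For an even $G\in C_c^\infty((-1,1)\setminus\{0\})$ and $k<n$, put $\alpha_k=\mu_k/\mu_n$. A change of variables gives
$$\int_{\mathbb R}e^{\mu_kt}\langle\mathbf 1_{T_2}G(z_0(t)),w_k\rangle\,dt=\frac1{\mu_n}\int_0^\infty G(s)s^{-1-\alpha_k}\,ds\int_{T_2}|w_n|^{\alpha_k}w_k.$$
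The $\alpha_k$ are distinct, so by (5.2) these $n-1$ functionals of $G$ are linearly independent. Choose a dual system $G_1,\dots,G_{n-1}$ and put $G_b=\sum b_jG_j$.

Since $\mu_1>0$, we have $\|e^{-tL}\|_{L^\infty\to L^\infty}\le Ce^{-\mu_1t}$. For small $b$, the equation
$$y_b(t)=\int_{-\infty}^te^{-(t-\tau)L}\mathbf 1_{T_2}G_b\bigl(z_0(\tau)+y_b(\tau)\bigr)\,d\tau\tag{6.2}$$
therefore has a unique solution which is bounded in $L^\infty$ on $\mathbb R$. It is $C^1$ in $b$ and vanishes for $b=0$.

Put $z_b=z_0+y_b$. The $G_j$ vanish near zero, so $G_b(z_b(t))=0$ for all small $b$ and all $t$ beyond a fixed time. For such $t$,
$$z_b(t)=\sum_kc_k(b)e^{-\mu_kt}w_k.$$
The map $b\mapsto(c_1,\dots,c_{n-1})$ vanishes at zero, and its derivative there is the identity. For large $S$, the inverse function theorem gives a continuous $b=b(\xi)$ with
$$c_k(b)=e^{-(\mu_n-\mu_k)S}\langle\xi,w_k\rangle\qquad(k<n).$$
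As $S\to\infty$, we have $b\to0$ and $e^{\mu_nS}z_b(S)\to w_n+\xi$ in $L^\infty$, uniformly on $\mathbb B$. Fix a large $S$.

Apply Lemma 6.3 with $g(a_2+s)=\sigma G_{b(\xi)}(s/\sigma)$, and call the resulting triples $(f_\xi,\phi_\xi,u_\xi)$. Since $\|f_\xi-f\|_\infty\le C\sigma$ and $u$ converges to the exponentially stable equilibrium $\phi$, we have
$$\sup_{t\in\mathbb R}\|u_\xi(t)-u(t)\|_\infty\le C\sigma.$$

Let $v=u-\phi$ and $v_\xi=u_\xi-\phi_\xi$. Define $t_\sigma$ by $ce^{-\mu_nt_\sigma}=\sigma$. Then $\sigma^{-1}v(t_\sigma+t)\to z_0(t)$ locally uniformly as $\sigma\to0$. The function $Y(t)=\sigma^{-1}(v_\xi-v)(t_\sigma+t)$ is uniformly bounded and satisfies
$$\dot Y+LY=\mathbf 1_{T_2}G_b(z_0+Y)+\mathcal E_\sigma.$$
On bounded time intervals, $\mathcal E_\sigma\to0$ in every $L^m$, $m<\infty$. Indeed, the terms coming from $f+h$ are $O(\sigma)$, while the contribution of $g$ on $I$ is bounded and supported in a set of measure $O(\sigma)$.

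Compare with (6.2), starting at a time $-S'$. By (2.1) and the smallness of $G_b'$,
$$\|Y(S)-y_b(S)\|_\infty\le Ce^{-\mu_1(S+S')/2}+o(1)\qquad(\sigma\to0).$$
Since $S'$ is arbitrary, $\sigma^{-1}v_\xi(t_\sigma+S)\to z_b(S)$ uniformly on $\mathbb B$. Take $T=t_\sigma+S$ and $\rho=\sigma e^{-\mu_nS}$, with $\sigma$ small. ∎

The following proposition moves a solution up by one mode.

**Proposition 6.7.** *Let $(f,\phi)$ have property $(P_n)$ and linearization $L(q,V^0)$. Let $V(\tau,\omega)$ be an $n$-crossing from $V^0$ to $V^1$, where $(q,V^1)$ is $(n+1)$-regular. For every $\delta>0$ there is a triple $(\tilde f,\tilde\phi,\tilde u)$ of order $n+1$ such that:*

1. *$\|\tilde f-f\|_\infty+\|\tilde\phi-\phi\|_\infty+|\tilde V-V^1|<\delta$, where $\tilde V_i=\tilde f'(a_i)$.*
2. *For each $s$, either $|\tilde f'(s)-f'(s)|<\delta$, or both $f'(s)$ and $\tilde f'(s)$ are within $\delta$ of the range of some $V_i(\cdot,\cdot)$.*
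3. *On $(-\infty,T]$, the solution $\tilde u$ is within $\delta$ of some member $u_\xi$ of a family (6.1). Any such family with sufficiently small $\eta$ may be used.*

*Proof.* *Step 1: a slowly varying slope.* Take a family (6.1) and a small $\kappa>0$. For $|s|\le\sigma$ put
$$g_\omega(a_i+s)=s\Bigl(V_i\bigl(\kappa\log(\sigma/|s|),\omega\bigr)-V_i^0\Bigr),$$
and let $g_\omega=0$ elsewhere. This function is smooth and is linear near each $a_i$. Its derivative is $V_i(\kappa\log(\sigma/|s|),\omega)-V_i^0+O(\kappa)$.

Lemma 6.3, applied to $(f_\xi,\phi_\xi,u_\xi)$ and $g_\omega$, gives triples depending continuously on $(\xi,\omega)\in\mathbb B\times[-1,1]$. We choose $\sigma$ last, so small that $\sigma$ and the errors in that lemma are much less than $\eta\rho$. For small $\eta$ and $\kappa$, all these triples satisfy (1)–(3) and have $(n+1)$-regular linearizations. We must find one with the right asymptotics.

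Below, $o(1)$ refers to $\eta+\kappa\to0$, and constants are independent of $\eta,\kappa,\rho,\sigma,\xi,\omega$. Set
$$v=\tilde u-\tilde\phi,\qquad B=(A+1)^{-1},\qquad\tau(t)=\kappa\log\frac\sigma{\|Bv(t)\|}.$$
Then $\tau(T)<0$. Put $L(t)=L(q,V(\tau(t),\omega))$. Where $\mu_j<\mu_{j+1}$, let $P_j(t)$ be the projection onto its first $j$ eigenfunctions, and put
$$\theta_j=\|P_jv\|^2/\|v\|^2.$$
Thus $\theta_{n-1}$ and $\theta_{n+1}$ are always defined. We use $\theta_n$ only when $\omega=\pm1$ or $\tau\notin(0,1)$. Let $\gamma>0$ be a lower bound for $\mu_n$ and for the corresponding gaps. By (6.1), $\theta_n(T)$ and $\theta_{n+1}(T)$ are $1-o(1)$.

*Step 2: cone estimates.* Consider a time interval, beginning at $T$, on which
$$\theta_{n-1}\le\tfrac13,\qquad\theta_{n+1}\ge\tfrac23,\qquad0<\|v\|\le4\rho.\tag{6.3}$$
The operators $P_{n+1}(A+1)$ are uniformly bounded, so $\|v\|\le C\|Bv\|$. Also $\dot v+Av=Wv$ with $|W|\le C$, whence $\|B\dot v\|\le C\|v\|$. Thus $\log\|Bv\|$ has bounded derivative. Apply (2.1) over the preceding unit time interval, or (6.1) if $t\le T+1$. We obtain
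$$|\dot\tau|\le C\kappa,\qquad\|v\|_\infty\le C\|Bv\|\le C\|v\|.\tag{6.4}$$

We claim that
$$\|\dot v+L(t)v\|\le o(1)\|v\|.\tag{6.5}$$
The contribution of $f_\xi+h$ to $\tilde f(\tilde\phi+v)-\tilde f(\tilde\phi)$ is $(f'(\phi)+O(\eta))v$. On $I$, the contribution of $g_\omega$ is bounded by $C\|v\|_\infty$ and supported in a set of measure $O(\eta)$. On $T_i$, it differs from $(V_i(\tau(t),\omega)-V_i^0)v$ pointwise by at most
$$C\kappa|v|\,\Bigl|\log\frac{|v|}{\|Bv\|}\Bigr|\le C\kappa\|Bv\|.$$
Here we used (6.4) and the boundedness of $s|\log s|$ on bounded intervals. This proves (6.5).

The derivatives of the projections are $O(\kappa)$. Differentiation therefore gives
$$\dot\theta_j\ge2\gamma\theta_j(1-\theta_j)-o(1).\tag{6.6}$$
In particular, $\dot\theta_j>0$ whenever $1/8\le\theta_j\le7/8$. Similarly, for $\Pi=P_{n+1}-P_{n-1}$ we have $\frac d{dt}\|\Pi v\|\le-\frac\gamma2\|\Pi v\|$, and hence
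$$\|v(t)\|\le3\rho e^{-\gamma(t-T)/2}.\tag{6.7}$$

Let $t_*\in[T,\infty]$ be the first time at which $\theta_{n-1}\ge1/4$. If $\theta_{n-1}(T)\le1/4$, these estimates show that (6.3) and $\theta_{n+1}\ge3/4$ persist up to $t_*$, and slightly beyond it when it is finite. The level $1/4$ is crossed transversally, so $t_*$ is continuous in $(\xi,\omega)$. By (6.7), there is a time $T_1>T$, independent of $(\xi,\omega)$, such that $\tau(t)\ge1$ for $T_1\le t<t_*$.

*Step 3: choice of the parameters.* Trivialize the bundle $\operatorname{ran}P_{n-1}$ over the $(\tau,\omega)$-strip, using the identity for $\tau\le0$. Fix $t\ge T_1$. Let $\Phi(\xi,\omega)$ be $\rho^{-1}P_{n-1}v$, evaluated at the time $\min(t,t_*)$ and read in this trivialization. This map is continuous.

On $\partial\mathbb B$ we have $\theta_{n-1}(T)=1/2+o(1)$. So there $t_*=T$ and $\Phi(\xi,\omega)=\xi+o(1)$. Thus $\Phi(\cdot,\omega)$ has degree one. By the continuation theorem [4], its zero set contains a connected set meeting both $\omega=-1$ and $\omega=1$. At every zero, $t_*>t$.

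At a zero with $\omega=\pm1$, (6.6) gives $\theta_n\ge3/4$ on $[T,t]$, while $\theta_{n-1}\le1/4$. The coefficient of $v$ along the continued eigenvector $w_n$ therefore stays positive. By the definition of a crossing, $\langle v(t),w_n(V^1)\rangle$ has opposite signs at the two ends of the connected set. Hence there is a parameter with $t_*>t$ and $\theta_n(t)=0$. By (6.6), it satisfies $\theta_n\le1/4$ on $[T_1,t]$.

Let $t\to\infty$ and pass to a limit of these parameters. For the limit parameter,
$$t_*=\infty,\qquad\theta_n\le\tfrac14,\qquad\theta_{n+1}\ge\tfrac34\qquad(t\ge T_1).$$

*Step 4: asymptotics.* For this parameter, the mode $w_{n+1}(V^1)$ carries at least half of $\|v\|^2$. By (6.5), the upper and lower exponential decay rates of $v$ are both $\mu_{n+1}(V^1)+o(1)$.

Let $\tilde L$ be the linearization at $\tilde\phi$. Its first $n+2$ eigenvalues $\tilde\mu_k$ are $o(1)$-close to those of $L(q,V^1)$. Since $\tilde f$ is smooth, $\dot v+\tilde Lv=O(\|v\|_\infty^2)$ as $t\to\infty$.

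Integrate the equations for the first $n$ modes from $t=\infty$, and those for the other modes forward. Using (2.1), we obtain
$$v(t)=e^{-\tilde\mu_{n+1}t}\bigl(c\tilde w_{n+1}+O(e^{-\gamma t/2})\bigr)\quad\text{in }L^\infty.$$
The known decay rate excludes $c=0$. Thus the triple has order $n+1$. ∎

*Proof of Theorem 6.1.* *Step 1: induction.* Start with the pair from Lemma 6.5. The open set $\{V\mid\mu_2(q,V)>0\}$ contains $O_2$. It is connected, because decreasing a coordinate of $V$ does not leave it. Propositions 5.5 and 6.7 give a triple $(f_3,\phi_3,u_3)$ of order $3$ whose slope vector $(f_3'(a_i))$ lies in $O_2$.

Suppose $(f_n,\phi_n,u_n)$ has order $n$ and its slope vector lies in $O_{n-1}$. Apply Lemma 6.6, then Proposition 5.5 with $O=O_{n-1}$, and then Proposition 6.7. We obtain a triple of order $n+1$ with slope vector in $O_n$. For any prescribed $t_n$ and $\eta_n\in(0,2^{-n})$, we can arrange that
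$$\|f_{n+1}-f_n\|_\infty+\|\phi_{n+1}-\phi_n\|_\infty+\sup_{t\le t_n}\|u_{n+1}(t)-u_n(t)\|_\infty<\eta_n.\tag{6.8}$$
We can also arrange that each $s$ satisfies at least one of
$$|f_{n+1}'(s)-f_n'(s)|<\eta_n,\qquad\max\bigl(|f_n'(s)+1|,\,|f_{n+1}'(s)+1|\bigr)\le\delta_{n-1}+\eta_n.\tag{6.9}$$

*Step 2: convergence.* Fix $s$ and $m>n$. If the second alternative in (6.9) occurs at a stage between $n$ and $m$, use it at its first and last occurrences. Use the first alternative before and after these stages. In all cases,
$$|f_m'(s)-f_n'(s)|\le2\delta_{n-1}+C2^{-n}.$$
Hence $f_n$ converges in $C^1$ to a function $f$, and $K=\sup_n\|f_n'\|_\infty$ is finite.

We shall take $t_n$ increasing to infinity. By (6.8), $\phi_n$ then converges to an equilibrium $\phi$ for $f$, and $u_n$ converges to a full solution $u$. By (2.2), the $u_n$ are uniformly bounded. So the orbit of $u$ lies in $\mathcal A_0$.

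*Step 3: choice of $t_n$ and $\eta_n$.* Let $(\mu,w)$ be the $n$-th eigenpair of $A-f_n'(\phi_n)$. Then $\mu\ge\lambda_{0,n}-K$ and
$$(\mu+1)Bw=w-B(f_n'(\phi_n)w).$$
Thus $b_n:=\|Bw\|$ tends to zero. Since the $n$-th triple has order $n$, we can choose $t_n\ge n$, larger than the preceding times, such that
$$0<\|u_n(t_n)-\phi_n\|<1/n,\qquad\|B(u_n(t_n)-\phi_n)\|<2b_n\|u_n(t_n)-\phi_n\|.$$
Choose all $\eta_m$, $m\ge n$, so small that these inequalities remain true for $u^{(n)}-\phi$, where $u^{(n)}=u(t_n)$. This imposes only finitely many conditions on each $\eta_m$.

Compactness of $\mathcal A_0$ gives $u^{(n)}\to\phi$ in $H^1_s$. For either choice of $X$, the images under $B$ of the normalized differences tend to zero in $L^2$. Since $B$ is injective, the normalized differences tend weakly to zero in $X$.

On a finite-dimensional $C^1$-submanifold or Lipschitz graph through $\phi$, there is a bounded finite-rank projection $P$ with $\|v-\phi\|_X\le C\|P(v-\phi)\|_X$ for $v$ near $\phi$. Weak convergence makes this impossible for $v=u^{(n)}$ and large $n$. ∎

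## 7. Final remarks

The proof of Theorem 4.1 does not use that $x$ is one-dimensional. It applies to $\Omega\subset\mathbb R^M\times\mathbb R^N$ whenever (1.2) holds. Theorem 3.3, however, is specific to $M=1$.

The nonlinearity in Theorem 6.1 has bounded derivative, so it satisfies all the assumptions on $f$ in [17]. The theorem concerns the limit equation, and thereby rules out the conclusion of Theorem B. It asserts nothing about inertial manifolds for an individual $\epsilon>0$.

Our construction uses the freedom to let $f'$ oscillate near three points. We do not know whether the threshold $N/2$ remains necessary when $f$ is required to be smooth.

## 8. Appendix

*Proof of Lemma 5.4.* *Step 1: the three branches at the middle vertex.* Write $\mathcal D=\{\beta_1<\beta_2<\cdots\}$, and call $b$ *principal* if $\beta_b$ is one of the $d_j$. Impose a Dirichlet condition at the vertex $2$. Denote the eigenvalues of the left, middle and right branches by
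$$\alpha_a(V_1),\qquad\beta_b-V_2,\qquad\gamma_c(V_3).$$

By Lemma 5.1(3), an eigenfunction of the left branch cannot vanish on $T_1$. By (F1) and perturbation theory [9], the $\alpha_a$ are therefore simple, analytic and strictly decreasing. The same holds for the $\gamma_c$. Monotone convergence of forms and Lemma 5.1(2) give
$$\alpha_a(-\infty)>\tfrac32,\qquad\gamma_c(-\infty)>\tfrac32,\qquad\lim_{V_3\to\infty}(\gamma_c(V_3)+V_3)=\vartheta\beta_c.\tag{8.1}$$
A further Dirichlet condition at the vertex $1$ has codimension one. Hence
$$\#\{a\mid\alpha_a(V_1)<\lambda\}-\#\{\mu\in\Sigma_0\cup\Sigma_1\mid\mu<\lambda\}-\#\{\beta\in\mathcal D\mid\beta<\lambda+V_1\}\in\{0,1\}.\tag{8.2}$$
The analogous formula holds on the right, with $\vartheta\mathcal D$ in place of $\mathcal D$.

*Step 2: a triple coincidence.* We find $a,c\ge1$ and a principal $b$, with $a+b+c=n+1$, such that for every $\lambda$ in some open interval the equations
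$$\alpha_a(V_1^*)=\beta_b-V_2^*=\gamma_c(V_3^*)=\lambda\tag{8.3}$$
have a solution with all $V_i^*<-1$.

For $\lambda>5/4$, let $N_-(\lambda)$ and $N_+(\lambda)$ count the $\alpha_a(-1)$ and the $\gamma_c(-1)$ below $\lambda$. Let $b(\lambda)$ be the largest principal index with $\beta_b<\lambda-1$. These three numbers are positive, and $N_-\ge b(\lambda)$ by (8.2). Put
$$\lambda_*=\inf\{\lambda>5/4\mid N_-(\lambda)+b(\lambda)+N_+(\lambda)\ge n+1\}.$$
Take $\lambda$ in a small interval to the right of $\lambda_*$ on which the three numbers are constant.

Suppose first that $\lambda_*=5/4$. The index $1$ is principal, and successive principal indices up to $b(\lambda)$ differ by less than $N_-$. Thus $n+1=a+b+c$ for some $1\le a\le N_-$, $1\le c\le N_+$ and principal $b\le b(\lambda)$. Since $\lambda<3/2$, (8.1) and the intermediate value theorem give (8.3).

Suppose next that $\lambda_*>5/4$. Take
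$$b=b(\lambda),\qquad c=N_+(\lambda),\qquad a=n+1-b-c.$$
Write $\beta_b=d_j$ and $J=\#(\mathcal D\cap(d_{j-1},d_j])$. The sum defining $\lambda_*$ jumps there by at most $J+2$. Therefore
$$0\le N_-(\lambda)-a\le J+1.$$
Choose $\eta\le1/10$ such that $[\lambda-1-\eta,\lambda-1)$ contains four of the $d_j$ and two of the $\vartheta d_j$. This interval contains at least $J+3$ elements of $\mathcal D$. By (8.2), decreasing $V_1$ from $-1$ to $-1-\eta$ lowers the left count by at least $J+2$. Hence $a\ge1$ and
$$\alpha_a(-1)<\lambda\le\alpha_a(-1-\eta).$$
The right count drops by at least one, so the same inequalities hold for $\gamma_c$. Thus (8.3) has a solution in $[-1-\eta,-1)^3$.

As $n\to\infty$, we have $\lambda_*\to\infty$ uniformly for $q\in\mathcal Q$, since $\mathcal Q$ is bounded in $L^1$. Since $d_{j+1}-d_j\to0$, we may then take $\eta\to0$. This provides the sequence $\delta_n$.

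By avoiding countably many $\lambda$, we also ensure that
$$\lambda\notin\Sigma_0\cup\Sigma_3,\qquad(\Sigma_3+V_3^*)\cap\vartheta\mathcal D=\emptyset,\tag{8.4}$$
$$\gamma_c(V_3^*)-\gamma_{c'}(V_3^*)\notin\mathcal D-\mathcal D\qquad(c'<c).\tag{8.5}$$
Indeed, $V_3^*$ is an injective function of $\lambda$. By (8.1) and (5.1), the analytic function $\gamma_c-\gamma_{c'}$ is not identically equal to any element of $\mathcal D-\mathcal D$.

*Step 3: the double eigenvalue.* Let $\psi_1,\psi_2,\psi_3$ be the branch eigenfunctions in (8.3), and let $F_i$ be their fluxes at the vertex $2$. All $F_i$ are nonzero. For example, $F_1=0$ would force $\psi_1$ to vanish on $S_1$. It would then vanish on $S_0$ by (8.4), and on $T_1$ by (F1) and Kirchhoff's condition.

By (F1), every eigenfunction of $L(q,V^*)$ with eigenvalue $\lambda$ vanishes at $2$. The eigenspace is therefore
$$Y=\Bigl\{\sum_iy_i\psi_i\Bigm|\sum_iF_iy_i=0\Bigr\},$$
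which has dimension two. The decoupled operator has $a+b+c-3=n-2$ eigenvalues below $\lambda$, and three equal to $\lambda$. Interlacing gives
$$\mu_{n-1}<\mu_n=\mu_{n+1}=\lambda<\mu_{n+2}.$$

On $Y$, the form $\int_{T_i}w^2$ is a positive multiple of $y_i^2$. The three functionals $y_i$ are pairwise nonproportional on $Y$, so their squares span the quadratic forms. This proves (1).

*Step 4: the regular point.* Increase $V_1^*$ slightly, to $V_1$, and keep the other two coordinates. By avoiding countably many values, arrange that the left branch has no eigenvalue in common with the other two, and that $(\Sigma_0+V_1)\cap\mathcal D=\emptyset$.

Now $\lambda$ is a simple eigenvalue. By monotonicity and continuity, it is $\mu_{n+1}$. On $T_2$, its eigenfunction is a nonzero multiple of $\psi_2$. This function is supported on the twig whose first Dirichlet eigenvalue is $\beta_b=\lambda+V_2^*$.

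No eigenfunction with eigenvalue $\mu<\lambda$ vanishes at $2$. Indeed, by (8.5) and the choice of $V_1$, no two branches share such an eigenvalue. The eigenfunction would thus live on a single branch and have zero flux at $2$. This is impossible on $T_2$. On the left it would require $\mu\in\Sigma_0$ and $\mu+V_1\in\mathcal D$, which we have excluded. On the right it is excluded by (8.4).

It follows that $\mu_1,\dots,\mu_n$ are simple. By (F2), each $w_k$, $k\le n$, has a strict sign on the twig supporting $\psi_2$. Hence (5.2) holds with $n+1$ in place of $n$. Also $\mu_1>0$, by Lemma 5.1(1). These conditions are open, so Lemma 5.2 allows a further small change of $V$ which makes $\mu_1,\dots,\mu_{n+3}$ distinct. The resulting point $V^1\in O_n$ satisfies (2). ∎
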